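# A Short Proof That Poisson Manifolds of Compact Type Are Regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Crainic, Fernandes and Martínez Torres that a Poisson manifold integrated by a compact symplectic groupoid is regular. To each point we attach a finite set of real numbers, which contains $0$ if the isotropy Lie algebra is not abelian. The union of these sets is open and compact in $\mathbb R$, hence empty. The argument also extends the theorem to untwisted Dirac manifolds.

## 1. Introduction

A Poisson manifold $(M,\pi)$ has *compact type* when it is the base of a compact symplectic groupoid. Crainic, Fernandes and Martínez Torres introduced this notion in [2], together with the weaker *s-proper type*, for which only the source map has to be proper. The dual of a compact Lie algebra is s-proper, and its leaves have several different dimensions unless the algebra is abelian.

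Compact type is more restrictive. When the source fibers are 1-connected, zeros of $\pi$ were ruled out in [2, Proposition 7.5], and non-trivial examples were constructed by Martínez Torres [10] and Zwaan [13]. The theory for constant rank was developed in [3]. The general theory in [4] culminates in the following result, which we prove in Section 4.1.

**Theorem 1** ([4, Theorems 6 and 11.1]). *Let $(\mathcal G,\Omega)\rightrightarrows M$ be a compact symplectic groupoid. Then the induced Poisson structure $\pi$ is regular: its rank is constant on each connected component of $M$.*

The proof in [4] goes through the global structure of the leaf space. It stratifies $M$, resolves it to a regular Dirac manifold, and makes the leaf space a good integral affine orbifold. It then constructs a volume polynomial on this orbifold, and a finite cover on which a linear factor of the polynomial is globally defined. These structure theorems have independent interest, and we neither use nor reprove them.

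Instead, we attach to each $x\in M$ a finite set $\operatorname{Sp}(x)\subset\mathbb R$, its **spectrum**. It has three properties (Section 3):

- It depends only on the orbit of $x$.
- It contains $0$ if the isotropy Lie algebra at $x$ is not abelian.
- Near any orbit, it consists of the values of finitely many non-constant affine functions on a ball.

The last property makes the union of all spectra open. If $M$ is compact, it also makes this union compact, and therefore empty.

With one modification, the argument gives an extension which we have not found in the literature (Section 4.2).

**Theorem 2.** *If an untwisted Dirac manifold is integrated by a compact presymplectic groupoid, then the dimension of its leaves is locally constant.*

Beyond textbook material, our only input is Zung's linearization theorem [12], which is also the starting point of [4]. We use the linear variation of Duistermaat and Heckman [7], and include its usual proof by means of a connection. Groupoid versions of it appear in [3], [4, Section 9] and [14, Section 3.1].

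The idea that primitive linear factors of the volume polynomial obstruct compactness comes from [4, Section 11]. It is related to the theorem of Goldman and Hirsch [9] that polynomials on a compact integral affine manifold are constant. The new step here is to keep only the *constant terms* of these factors, point by point. Since these are numbers, there is nothing to glue and no holonomy to control.

## 2. The Local Normal Form

In this section we fix notation, state Zung's theorem, and use it to parametrize the orbits near a given one.

### 2.1. Conventions

Manifolds are Hausdorff and have no boundary, and cohomology has real coefficients. In Sections 2 and 3, $(\mathcal G,\Omega)\rightrightarrows M$ is a symplectic groupoid whose source map $\mathbf s$ is proper. Its fibers need not be connected. The product $gh$ is defined when $\mathbf s(g)=\mathbf t(h)$, and the multiplication $m$ satisfies

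$$
m^*\Omega=\mathrm{pr}_1^*\Omega+\mathrm{pr}_2^*\Omega. \tag{2.1}
$$

We use the following basic facts [5, Chapters 13 and 14]. The compact manifold $F_x=\mathbf s^{-1}(x)$ has the same dimension as $M$. The isotropy group $\mathcal G_x$ acts on it by right multiplication, and $\mathbf t:F_x\to O_x$ is a principal $\mathcal G_x$-bundle over the orbit of $x$. The components of $O_x$ are symplectic leaves. With a suitable sign convention for their symplectic forms,

$$
\Omega|_{F_x}=\mathbf t^*\omega_{O_x}. \tag{2.2}
$$

In particular, $\operatorname{rank}\pi_x=\dim O_x=\dim M-\dim\mathfrak g_x$, where $\mathfrak g_x$ is the Lie algebra of $\mathcal G_x$.

We also use standard facts about a compact Lie group $G$ [8, Chapter 3]. All maximal tori $T\subset G$ are conjugate and have even codimension. Identify $\mathfrak t^*$ with the subspace of $\mathfrak g^*$ fixed by $T$. Every coadjoint orbit meets $\mathfrak t^*$. For $\xi\in\mathfrak t^*$, the torus $T$ is maximal in the stabilizer $G_\xi$, and $\mathfrak g_\xi\neq\mathfrak t$ exactly when $\xi$ lies on a *root hyperplane* $\langle\,\cdot\,,\alpha^\vee\rangle=0$. The coroots $\alpha^\vee$ are finitely many non-zero elements of the lattice

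$$
\Lambda_T=\ker(\exp:\mathfrak t\to T),
$$

and there is at least one unless $\mathfrak g$ is abelian.

### 2.2. Slices

**Theorem 2.1** (Zung). *Let $x\in M$ and $G=\mathcal G_x$. There is a submanifold $Z$ through $x$, with $T_xM=T_xO_x\oplus T_xZ$, which can be identified with a $G$-invariant open ball in $\mathfrak g^*$, centered at $x=0$, in such a way that*

$$
\big(\mathbf s^{-1}(Z)\cap\mathbf t^{-1}(Z),\ \Omega\big)\ \cong\ \big(G\ltimes Z,\ \mathrm d\langle\xi,g^{-1}\mathrm dg\rangle\big)
$$

*as symplectic groupoids. On the right, $(g,\xi)$ is an arrow from $\xi$ to $\mathrm{Ad}^*_g\xi$.*

This is [12, Theorem 2.5], applied to a slice as in the paragraph preceding it. For the underlying linearization of proper groupoids, see also [11, 6]. The sign of the form is immaterial, since $\xi\mapsto-\xi$ reverses it.

We make these identifications from now on. Given a maximal torus $T\subset G$, set

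$$
D=Z\cap\mathfrak t^*\subset M,
$$

and let $K\subset D$ be the closed concentric ball of half the radius. For every $\xi\in D$, the same torus $T$ is a maximal torus of $\mathcal G_\xi=G_\xi$.

**Lemma 2.2.** *The union of the orbits that meet $K$ is a neighborhood of $x$ in $M$.*

*Proof.* Let $Z'\subset Z$ be the open ball of half the radius. The map $\mathbf t:\mathbf s^{-1}(Z')\to M$ is a submersion at $1_x$, because the image of its differential contains $T_xO_x$ and $T_xZ$. So the orbits meeting $Z'$ fill a neighborhood of $x$. Each of them meets $K$, since every coadjoint orbit in $Z'$ meets $Z'\cap\mathfrak t^*$. ∎

## 3. The Volume Polynomial and the Spectrum

In this section we associate a polynomial to each point of $M$, regular or not. We show that moving the point along $D$ translates the polynomial, and from this we obtain the properties of the spectrum.

### 3.1. Linear variation

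Let $x\in M$, let $T\subset\mathcal G_x$ be a maximal torus, and choose a connection $\theta\in\Omega^1(F_x,\mathfrak t)$ on the principal bundle $F_x\to F_x/T$. The closed forms $\Omega|_{F_x}$ and $\mathrm d\theta$ are basic, the first by (2.2) and the second because $T$ is abelian. We obtain an affine map

$$
\varpi_{x,T}:\mathfrak t^*\to H^2(F_x/T),\qquad
\varpi_{x,T}(\eta)=\big[\,\Omega|_{F_x}+\langle\eta,\mathrm d\theta\rangle\,\big].
$$

It does not depend on $\theta$, since two connections differ by a basic form.

**Proposition 3.1.** *For each $\xi\in D$ there is an isomorphism of graded algebras $H^\bullet(F_\xi/T)\cong H^\bullet(F_x/T)$ under which*

$$
\varpi_{\xi,T}(\eta)=\varpi_{x,T}(\xi+\eta)\qquad\text{for all }\eta\in\mathfrak t^*.
$$

*Proof.* Let $Y=\mathbf s^{-1}(D)$ and $\omega=\Omega|_Y$. The map $\mu=\mathbf s|_Y:Y\to D\subset\mathfrak t^*$ is a proper submersion with fibers $F_\xi$. The actions of $T$ on these fibers form a smooth free action

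$$
a:Y\times T\to Y,\qquad a(g,\tau)=g\cdot(\tau,\mu(g)).
$$

By (2.1) and Theorem 2.1,

$$
a^*\omega=\omega+\mathrm d\langle\mu,\tau^{-1}\mathrm d\tau\rangle\qquad\text{on }Y\times T.
$$

Fixing $\tau$ shows that $\omega$ is $T$-invariant. Contracting with $u\in\mathfrak t$ gives $i_{u_Y}\omega=-\mathrm d\langle\mu,u\rangle$, where $u_Y$ is the vector field generated by $u$.

Choose a connection $\theta$ on $Y\to Y/T$, and for $\zeta\in\mathfrak t^*$ put

$$
\sigma_\zeta=\omega+\mathrm d\langle\zeta-\mu,\theta\rangle.
$$

This form is closed and invariant. Cartan's formula gives

$$
i_{u_Y}\sigma_\zeta=-\mathrm d\langle\mu,u\rangle-\mathrm d\langle\zeta-\mu,u\rangle=0,
$$

so $\sigma_\zeta$ defines a class in $H^2(Y/T)$. This class restricts to $\varpi_{\xi,T}(\zeta-\xi)$ on the fiber over $\xi$, and to $\varpi_{x,T}(\zeta)$ on the fiber over $x=0$.

By Ehresmann's theorem, $Y/T\to D$ is a fiber bundle over a ball. Restriction to any fiber is therefore an isomorphism in cohomology. Taking $\zeta=\xi+\eta$ proves the claim. ∎

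The number $2k=\dim F_x/T=\dim O_x+\dim\mathfrak g_x/\mathfrak t$ is even. We define the **volume polynomial** of $(x,T)$ by

$$
V_{x,T}:\mathfrak t^*\to H^{2k}(F_x/T),\qquad V_{x,T}(\eta)=\varpi_{x,T}(\eta)^k.
$$

Only its zero set will matter.

**Corollary 3.2.** *The polynomial $V_{x,T}$ is not identically zero, and it vanishes on every root hyperplane.*

*Proof.* Let $\xi\in D$. Proposition 3.1 identifies $V_{x,T}(\xi)$ with $V_{\xi,T}(0)$, which is the class of the top power of the 2-form induced by $\Omega$ on the compact manifold $F_\xi/T$. By (2.2), the kernel of this form has dimension $\dim\mathfrak g_\xi/\mathfrak t$ at every point.

If $\xi$ lies on no root hyperplane, the form is symplectic, so $V_{x,T}(\xi)\ne0$. Otherwise it is everywhere degenerate, so $V_{x,T}(\xi)=0$. Thus $V_{x,T}$ vanishes on a non-empty open subset of each root hyperplane, and hence on all of it. ∎

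### 3.2. The spectrum

Recall that $\lambda\in\Lambda_T$ is *primitive* if $\lambda\neq0$ and $\mathbb R\lambda\cap\Lambda_T=\mathbb Z\lambda$.

**Definition 3.3.** A **wall** of $(x,T)$ is an affine function on $\mathfrak t^*$ of the form

$$
L(\eta)=c+\langle\eta,\lambda\rangle,\qquad c\in\mathbb R,\quad\lambda\in\Lambda_T\text{ primitive},
$$

such that $V_{x,T}$ vanishes on the hyperplane $\{L=0\}$. Write $\mathcal L_{x,T}$ for the set of walls. The **spectrum** of $x$ is

$$
\operatorname{Sp}(x)=\{L(0):L\in\mathcal L_{x,T}\}\subset\mathbb R.
$$

**Proposition 3.4.** *The set $\mathcal L_{x,T}$ is finite. Moreover:*

*(i) $\operatorname{Sp}(x)$ does not depend on $T$, and is constant along orbits;*

*(ii) if $\mathfrak g_x$ is not abelian, then $0\in\operatorname{Sp}(x)$;*

*(iii) for every $\xi\in D$ we have $\operatorname{Sp}(\xi)=\{L(\xi):L\in\mathcal L_{x,T}\}$.*

*Proof.* By Corollary 3.2, some scalar component of $V_{x,T}$ is a non-zero polynomial. Every wall divides it, so there are finitely many walls up to proportionality. By primitivity, proportional walls agree up to sign. Hence $\mathcal L_{x,T}$ is finite.

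(i) Let $y\in O_x$, possibly equal to $x$, and let $T'\subset\mathcal G_y$ be a maximal torus. Since maximal tori are conjugate, there is an arrow $g$ from $x$ to $y$ with $g^{-1}T'g=T$. The right translation $F_y\to F_x$, $h\mapsto hg$, intertwines the two torus actions, and it preserves $\Omega$ by (2.2). So the isomorphism $T'\cong T$ given by conjugation matches the volume polynomials as well as the lattices. It therefore matches the walls and their constant terms.

(ii) Choose a coroot, and let $\lambda\in\Lambda_T$ be a primitive vector proportional to it. By Corollary 3.2, $\langle\,\cdot\,,\lambda\rangle$ is a wall.

(iii) By Proposition 3.1, $V_{\xi,T}(\eta)=0$ if and only if $V_{x,T}(\xi+\eta)=0$. Translation does not change the linear part of an affine function. So the walls of $(\xi,T)$ are exactly the functions $\eta\mapsto L(\xi+\eta)$ with $L\in\mathcal L_{x,T}$. ∎

**Example 3.5.** Let $\mathcal G=T^*G\rightrightarrows\mathfrak g^*$, with $G$ compact and 1-connected. Then $k$ is the number of positive roots, so Corollary 3.2 forces $V_{0,T}(\eta)$ to be a non-zero multiple of $\prod_{\alpha>0}\langle\eta,\alpha^\vee\rangle$. The coroots are primitive, and for $\xi\in\mathfrak t^*$ we get

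$$
\operatorname{Sp}(\xi)=\{\langle\xi,\alpha^\vee\rangle:\alpha\text{ a root}\}.
$$

For non-trivial $G$ the union of all spectra is $\mathbb R$, which is open but not compact.

## 4. Compactness

In this section we prove the two theorems of the introduction.

### 4.1. The Poisson case

*Proof of Theorem 1.* Since $\mathcal G$ is compact, $\mathbf s$ is proper and $M$ is compact. By Lemma 2.2 there are finitely many pairs $(x_i,T_i)$, with balls $K_i\subset D_i$, such that every orbit meets some $K_i$. Write $\mathcal L_i=\mathcal L_{x_i,T_i}$ and

$$
A=\bigcup_{x\in M}\operatorname{Sp}(x)\subset\mathbb R.
$$

Parts (i) and (iii) of Proposition 3.4 give

$$
A\ \subset\ \bigcup_i\bigcup_{L\in\mathcal L_i}L(K_i)\ \subset\ \bigcup_i\bigcup_{L\in\mathcal L_i}L(D_i)\ \subset\ A,
$$

so these sets are all equal. The second is a finite union of compact sets. The third is open, because a non-constant affine function is an open map. A compact open subset of $\mathbb R$ is empty, so $A=\emptyset$.

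By Proposition 3.4(ii), every isotropy Lie algebra is abelian. Now fix $x\in M$, with $T$ and $K$ as in Section 2.2. Then $\mathfrak g_\xi=\mathfrak t$ for all $\xi\in K$, so all orbits meeting $K$ have dimension $\dim M-\dim T$. By Lemma 2.2 these orbits fill a neighborhood of $x$. Hence the rank of $\pi$ is locally constant. ∎

### 4.2. The Dirac case

An untwisted Dirac structure is integrated by a *presymplectic groupoid* [1]. Here $\dim\mathcal G=2\dim M$, the form $\Omega$ is closed and satisfies (2.1), and $\ker\Omega\cap\ker\mathrm d\mathbf s\cap\ker\mathrm d\mathbf t=0$ along the units. Formula (2.2) still holds, with $\omega_{O_x}$ closed but possibly degenerate.

*Proof of Theorem 2.* By [12, Corollary 2.6], applied to a slice, Theorem 2.1 holds with $\mathbf t^*\beta-\mathbf s^*\beta$ added to the model form, for some 2-form $\beta$ on $Z$. This term pulls back to zero on $T\times D$, where $\mathbf s=\mathbf t$. So Lemma 2.2 and Proposition 3.1 hold with the same proofs.

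The top power of $\varpi_{x,T}$ may now vanish identically. We therefore redefine $k$ as the largest integer for which $V_{x,T}=\varpi_{x,T}^{\,k}$ is not identically zero. This integer is unchanged by right translations and, by Proposition 3.1, it is constant along $D$. It suffices to show that $V_{x,T}$ vanishes on each root hyperplane. Then Corollary 3.2 holds, and the proofs of Proposition 3.4 and Theorem 1 apply unchanged.

Let $\alpha$ be a root, and let $H\subset\mathcal G_x$ be the identity component of the centralizer of $\ker\alpha\subset\mathfrak t$. Then $p:F_x/T\to F_x/H$ is an oriented bundle with fiber $H/T\cong S^2$. Take for $\theta$ the $\mathfrak t$-component of an $H$-connection on $F_x$.

Suppose $\langle\eta,\alpha^\vee\rangle=0$. Then $\eta$ is fixed by $H$, so $\langle\eta,\mathrm d\theta\rangle$ is $H$-basic. By (2.2), so is $\Omega|_{F_x}$. Hence $\varpi_{x,T}(\eta)=p^*b$ for some $b\in H^2(F_x/H)$.

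Choose $\eta'\in\mathfrak t^*$ with $\langle\eta',\alpha^\vee\rangle\ne0$. On each fiber of $p$, the form $\langle\eta',\mathrm d\theta\rangle$ is, up to sign, the symplectic form of the coadjoint orbit $H\cdot\eta'$. Its class $e\in H^2(F_x/T)$ thus has non-zero integral over the fibers. Differentiating the identity $\varpi_{x,T}(\eta+\varepsilon\eta')^{k+1}=0$ at $\varepsilon=0$ gives $p^*(b^k)\,e=0$. Integration over the fibers gives $b^k=0$, and so $V_{x,T}(\eta)=p^*(b^k)=0$. ∎

**Remark 4.1.** Theorem 2 fails for twisted Dirac structures. The conjugation groupoid of $\mathrm{SU}(2)$, which integrates the Cartan–Dirac structure, is compact and not regular [4, Section 11.4]. Zung's local model [12, Corollary 2.6] covers this example too, so linearization and compactness alone do not force regularity. The step that fails is Proposition 3.1: in the presence of a twist, the forms $\sigma_\zeta$ need not be closed.
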